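# Exact many-body dynamical phase transitions in a quasi-periodic chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The evidence for many-body dynamical quantum phase transitions (DQPTs) in the Aubry-André chain comes from finite-size simulations and decoupled-cluster approximations. We prove that such transitions occur in the thermodynamic limit, with and without interaction. At every rational filling, and for every post-quench amplitude $0<\Delta_f\le 1/2$, we construct product states whose dynamical free energy has an exact kink. An interaction of any strength outside a discrete set splits this kink into two. At half filling we also establish square-root singularities for quenches in both directions across the localization transition. Finally, we show that a DQPT can occur without crossing the transition, that the first peak of a dilute ground state can be analytic, and that faster entanglement production does not imply an earlier DQPT.

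## I. Introduction

After a quench, the return amplitude $\mathcal L(t)=\langle\psi_i|e^{-iHt}|\psi_i\rangle$ of a chain of $L$ sites is typically exponentially small in $L$. A DQPT is a singularity of the rate $f(t)=-\lim 2L^{-1}\ln|\mathcal L(t)|$ [1]. In clean chains these singularities have been studied with free-fermion, transfer-matrix and Bethe-ansatz methods [2,3], and they need not track equilibrium transitions [2,4].

The Aubry-André (AA) chain has a localization transition at potential amplitude $\Delta=2$ [5]. Yang *et al.* found zeros of the single-particle amplitude for quenches across it [6]. Modak and Rakshit [7] extended the question to finite filling by simulating chains of up to 80 sites. They reported that DQPTs appear only when the transition is crossed, that faster entanglement growth brings them earlier, and that interaction gradually washes them out.

Benini *et al.* observed cusps deep in the localized phase and explained them by independent two-level systems [8]. Vanhala and Ojanen showed numerically that DQPTs in random chains are unrelated to the Anderson transition, and proposed revisiting the AA chain [9]. We know of no proof of a DQPT in a quasi-periodic chain at finite density, interacting or not. Simulations and cluster approximations cannot settle the matter, because an arbitrarily weak coupling between clusters can round a cusp.

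This work controls those couplings to all orders. The main results are Theorems 2 and 6. They give exact kinks at any rational filling, on a range of amplitudes that includes the value $\Delta_f=0.2$ of Ref. [7], for weak and strong interaction.

The method writes the interacting amplitude as the determinant of a quasi-periodic matrix, and reduces that matrix to a scalar function by a Kolmogorov-Arnold-Moser (KAM) iteration. The iteration follows the counterterm schemes of Moser, Craig and Pöschel [10]. The use of zeros in a complexified phase is borrowed from Avila's theory [11], and the picture of DQPTs as vortices is standard [12].

Section II defines the model and develops the method. Section III treats free fermions and their entanglement. Section IV treats interaction, and Sec. V concludes.

## II. Model

We consider spinless fermions with
$$H=-\sum_j(c_j^\dagger c_{j+1}+\text{H.c.})+\sum_j v_jn_j+V\sum_j n_jn_{j+1},\qquad v_j=\Delta\cos(\beta j+\phi), \tag{1}$$
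where $\beta=2\pi\alpha$ and $\alpha=(\sqrt5-1)/2$. We write $\Delta=\Delta_f$, and $h$ for the one-particle Hamiltonian. Boundaries are open unless stated otherwise. Occupation-number product states are the eigenstates of the pre-quench Hamiltonian at $\Delta_i=\infty$.

We call a continuous function $f$ the free energy on an interval if, for every $\phi$, $-2L^{-1}\ln|\mathcal L(t)|\to f(t)$ for almost every $t$. For periodic states $L$ runs over multiples of the cell length. The null set allows for exact zeros of finite chains. A *kink* is a time at which $f'$ has a finite nonzero jump, with $f$ real-analytic on both sides.

### A. Sum over histories

Let $\eta$ be a configuration with diagonal energy $E(\eta)$. A *wall* is a bond with exactly one occupied site. Expanding $Z=e^{itE(\eta)}\mathcal L$ in the hopping gives
$$Z(t,\phi)=\sum_{\text{histories}} i^n\int_{0<s_1<\dots<s_n<t}e^{i\sum_k\varepsilon_ks_k}\,d^ns. \tag{2}$$
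A history is a sequence of $n$ hops from $\eta$ back to $\eta$, and $\varepsilon_k$ is the energy change at hop $k$. Since $n$ is even, for real arguments
$$Z(t,\phi+\pi)=\overline{Z(t,\phi)}\qquad\text{if }V=0. \tag{3}$$

**Lemma 1.** Let $\eta$ have $w$ walls, and let $|t|\le2$ and $|\mathrm{Im}\,\phi|\le1$. The histories with at least $n$ hops have total modulus at most $e^{-n+Cw}$. For real $t$, the constant $C$ depends only on a bound for $|\mathrm{Im}\,\varepsilon_k|$.

*Proof.* A history of $n$ hops has modulus at most $x^n/n!$ for some constant $x$. Let $K$ be the hopping operator with positive sign. It suffices to show $\langle\eta|e^{yK}|\eta\rangle\le e^{Cw}$ for $y=ex$.

Write $K=K_0+K_w$, where $K_w$ acts on the initial walls, so that $K_0\eta=0$. Because $K_0$ is quadratic, $\|e^{-sK_0}K_we^{sK_0}\|\le2we^{4s}$. The Dyson series then gives $\langle\eta|e^{yK}|\eta\rangle\le\exp(2wye^{4y})$. ∎

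Thus (2) also defines amplitudes on the infinite chain when the number of walls is finite. Every connected set of bonds used by a history contains an initial wall. Hence groups of walls at distance $\ell$ factorize up to $O(e^{-c\ell})$.

We write $G$ for the amplitude of one particle at site 0, and $W$ for that of the state with all sites $j\le0$ filled. The latter state has energy variance 1. The Mandelstam-Tamm inequality [13] therefore gives, for all real $\Delta,V,\phi$,
$$|W(t,\phi)|\ge\cos t,\qquad 0\le t\le\pi/2. \tag{4}$$

### B. Thermodynamic limit

Consider matrices on $\ell^2(\mathbb Z)$ obeying $M_{j+1,k+1}(\phi)=M_{jk}(\phi+\omega)$, with $\omega/2\pi$ irrational. We assume that the entries are piecewise continuous in $\phi$ and decay exponentially in $|j-k|$. Set
$$\tau(M)=\int M_{00}\,\frac{d\phi}{2\pi},\qquad \Lambda(M)=\tau(\ln|M|).$$
Invertibility will always mean invertibility uniformly in $\phi$. On invertible matrices, $\Lambda$ is additive under products and $\dot\Lambda=\mathrm{Re}\,\tau(M^{-1}\dot M)$ [14]. Let $\Pi$ project on $N$ consecutive sites.

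**Lemma 2.** Let $M(t)$ be holomorphic near a real interval $I$ and invertible on $I$. Let $M_N(t)$ be holomorphic $N\times N$ matrices that differ from $\Pi M\Pi$ by $O(1)$ in trace norm. Suppose that at some $t_1\in I$ we have $M_N=\Pi M\Pi$, and $M$ is an invertible diagonal matrix times $1+X$ with $\|X\|<1$. Then $\Lambda(M(t))$ is real-analytic on $I$, and for every $\phi$, $N^{-1}\ln|\det M_N|\to\Lambda(M)$ for almost every $t\in I$.

*Proof.* At $t_1$ the convergence follows from the series for $\ln(1+X)$ and equidistribution of $j\omega$.

Take a thin complex rectangle around a compact subinterval containing $t_1$. Put $B=M^{-1}\dot M$ and solve $\dot Y=Y\Pi B\Pi$ with $Y(t_1)=M_N(t_1)$. Then $Y^{-1}$ is bounded uniformly in $N$. By equidistribution, $N^{-1}\ln|\det Y|\to\Lambda(M)$ on the real axis.

The operator $\Pi M(1-\Pi)$ has bounded trace norm, and hence so has
$$\partial_t(M_NY^{-1})=(\dot M_N-M_N\Pi B\Pi)Y^{-1}.$$
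So $F_N=\det(M_NY^{-1})$ is holomorphic and uniformly bounded, with $F_N(t_1)=1$. By Cartan's estimate [15], the real times with $\ln|F_N|<-\sqrt N$ have measure $O(e^{-c\sqrt N})$. The Borel-Cantelli lemma finishes the proof. ∎

### C. Normal form

Let $\xi$ and $S$ be unitaries with $S\xi=q\xi S$, where
$$|q^n\pm1|\ge\kappa/|n|\qquad(n\ne0).$$
For the golden mean, $\mathrm{dist}(n\alpha,\mathbb Z)\ge1/(3|n|)$. Hence $q=\pm e^{\pm i\beta d}$ satisfies this condition with $\kappa=1/(3d)$.

We use series $X=\sum_nx_n(\xi)S^n$. The coefficients are holomorphic on a fixed annulus around $|\xi|=1$, and $C^1$ in real parameters $(b,t)$ ranging over a small box. The norm $\|X\|_\sigma=\sum_n e^{\sigma|n|}\|x_n\|$ is submultiplicative, where $\|x_n\|$ adds the suprema of $x_n$ and of its first parameter derivatives.

Three families of symbols are needed.

1. $D_b=\xi-b$, with complex $b$ near a point of the unit circle. No symmetry is imposed.
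2. $D_b=b_1+\frac i2(\xi+\xi^{-1})+\frac{b_2}2(\xi-\xi^{-1})$, with small real $b_1,b_2$. The symmetry is the antilinear automorphism $\xi\mapsto-\xi^{-1}$, $S\mapsto S$.
3. $D_b=2+b-\xi-\xi^{-1}$, with small $b\ge0$. The symmetries are the antilinear automorphism $\xi\mapsto\xi$, $S\mapsto-S^{-1}$, and the transposition $\xi^T=\xi^{-1}$, $S^T=S$.

In each family the zeros of $D_b$ stay away from the boundary of the annulus, and their ratio is real.

**Lemma 3.** Suppose $\mathcal E(t)$ has the symmetries of the family and $\|\mathcal E\|_1\le c\kappa^{16}$. Then there are $\lambda(b,t)$, $U_1$ and $U_2$ with
$$U_1(D_{b-\lambda}+\mathcal E)U_2=D_b. \tag{5}$$
The $C^1$ norm of $\lambda$ and the norms $\|U_i-1\|_{1/2}$ are $O(\kappa^{-8}\|\mathcal E\|_1)$.

*Proof.* We first solve $XD_b+D_bY=F$. In components this reads
$$x_n(\xi)D_b(q^n\xi)+D_b(\xi)y_n(\xi)=f_n(\xi).$$
Division with remainder by $D_b$ is a bounded operation, $C^1$ in $b$, by Cauchy's formula. The remainders form a space of dimension at most two.

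For $n\ne0$, multiplication by $D_b(q^n\xi)$ on this space has determinant $\prod_aD_b(q^na)$, the product running over the zeros of $D_b$. For zeros $a,a'$ with real ratio,
$$|q^na-a'|\ge|aa'|^{1/2}\min_\pm|q^n\pm1|.$$
The determinant therefore has modulus at least $c(\kappa/|n|)^4$. Inverting gives $x_n$, and division gives $y_n$. Both have norm at most $C(|n|/\kappa)^8\|f_n\|$.

For $n=0$ the equation is solvable if $D_b$ divides $f_0$. When $F$ has the symmetries, $f_0$ is congruent modulo $D_b$ to $D_\mu-D_0$ for a unique $\mu$. This $\mu$ is a complex number, a real pair or a real number in the three cases. Indeed, in case 2 the values of $f_0$ at the two zeros are complex conjugates, and in case 3 $f_0$ is a real function of $\xi+\xi^{-1}$. Averaging over the antilinear symmetry makes $X$ and $Y$ invariant. In case 3 a further averaging gives $Y=X^T$.

Now iterate, starting from $U_i=1$ and $\lambda=0$. Suppose the left side of (5) equals $D_b+\mathcal E_k$. Choose $\mu$ so that
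$$F=\mathcal E_k-U_1(D_\mu-D_0)U_2$$
has $f_0$ divisible by $D_b$. This linear system is close to the identity, so $\mu=O(\|\mathcal E_k\|)$. Solve for $X$ and $Y$, and replace $\lambda,U_1,U_2$ by $\lambda+\mu$, $(1-X)U_1$, $U_2(1-Y)$. The symmetries are preserved, and the new error is
$$\mathcal E_{k+1}=XD_bY-XF-FY+XFY.$$
With $\sigma_k=\frac12+2^{-k-1}$, the norms $e_k=\|\mathcal E_k\|_{\sigma_k}$ obey $e_{k+1}\le C(2^k/\kappa)^{16}e_k^2$. The iteration converges for $e_0\le c\kappa^{16}$, and summing the corrections gives the stated bounds. ∎

### D. A criterion for kinks

A real zero of a function $A(t,\phi)$ is a *vortex* if $\partial_\phi A\neq0$ and $\gamma=|\mathrm{Im}(\partial_tA/\partial_\phi A)|\ne0$ there. Vortices persist under $C^1$-small perturbations.

Consider periodic states whose cells have length $d\to\infty$ and a bounded number of walls. Every junction between cells lies inside a constant run that extends at least $\ell\ge cd$ sites to each side. At $V=0$ we also allow each cell to be the particle-hole image of the previous one. Let $Z_N$ be the amplitude of an open chain of $N$ cells.

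**Proposition 1.** Suppose $Z_1=u_dA+O(e^{-c\ell})$ in a fixed complex neighborhood of $\{t_0\}\times\mathbb R$. Here $A$ is independent of $d$, the functions $u_d^{\pm1}$ are uniformly bounded, and all functions are holomorphic. Suppose that the real zeros of $A(t_0,\cdot)$ modulo $2\pi$ consist of $p$ vortices, where either

- $p=1$, or
- $p=2$, $V=0$, and $A$ and $u_d$ obey (3).

Then for large $d$ the free energy has a kink at $t^*=t_0+o(1)$, with
$$f'(t^*+0)-f'(t^*-0)=-\frac{2p\gamma+o(1)}d. \tag{6}$$

*Proof.* For a chain of $k$ cells and a set $J$ of its junctions, let $Z_k^J$ be the amplitude with hopping and interaction removed at $J$. Put $z_k=\sum_J(-1)^{|J|}Z_k^J$. By inclusion-exclusion,
$$Z_N(\phi)=\sum_{k=1}^Nz_k(\phi)Z_{N-k}(\phi+k\omega),\qquad Z_0=1.$$
Here $\omega=\beta d$. For alternating cells $\omega=\beta d+\pi$, because exchanging particles and holes reverses every $\varepsilon_k$ at $V=0$.

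A history cancels from $z_k$ unless it changes a site next to every junction. Doing so takes at least $(k-1)\ell$ hops. Lemma 1 gives $|z_k|\le\varrho^{2(k-1)}$ for $k\ge2$, with $\varrho=Ce^{-\ell/2}$.

Let $\xi$ be multiplication by $e^{i(\phi+j\omega)}$, and let $(S\psi)_j=\psi_{j+1}$. The recursion is the expansion of a Hessenberg determinant:
$$Z_N=\det\Pi M\Pi,\qquad M=Z_1-\varrho S^{-1}+\sum_{k\ge2}\varrho^{1-k}z_kS^{k-1}. \tag{7}$$
This identity holds for every $V$.

On a thin annulus and a short time window, factor $A=u'D_{b^0(t)}$ with $u'$ nonvanishing. For $p=1$ use family 1, for which $|\partial_t\ln|b^0||=\gamma$ at $t_0$. For $p=2$, shift $\phi$ so that the vortices are at $\pm\pi/2$ and use family 2, whose symmetry is (3). In that case $|\dot b^0_1|=\gamma$ at $t_0$.

We then have $(u_du')^{-1}M=D_{b^0(t)}+\mathcal E$. The norm $\|\mathcal E\|_1$ is exponentially small in $d$, while $\kappa=1/(3d)$, so Lemma 3 applies. The equation $b-\lambda(b,t)=b^0(t)$ has a solution $b(t)$ that is $C^1$-close to $b^0(t)$.

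Hence $M(t)$ is invertible except at the single time $t^*$ where $|b|=1$ (family 1) or $b_1=0$ (family 2). Moreover, $\Lambda(M)$ is a $C^1$ function of $t$ plus $\Lambda(D_{b(t)})$. Jensen's formula gives, in the two cases,
$$\Lambda(D_b)=\max(0,\ln|b|),\qquad \Lambda(D_b)=\ln\frac{|b_1|+\sqrt{1+b_1^2+b_2^2}}2.$$
Apply Lemma 2 on each side of $t^*$, with $t_1$ an endpoint of the window. This gives $f=-2\Lambda(M)/d$, and (6) follows. ∎

## III. Fractionally filled bare systems

Throughout this section $V=0$.

### A. Delocalized to localized case and its dual

At $\Delta=0$ the Néel state has a known singularity at $t=\pi/4$ [2]. We show that it survives the quasi-periodic potential, and then use duality to reverse the direction of the quench.

**Theorem 1.** (a) For the Néel state and all sufficiently small $\Delta$, there is a time $t^*=\pi/4+O(\Delta)$ such that $f$ is real-analytic on $[0,t^*)$ and
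$$f(t)=f_*-\sqrt{c_*(t^*-t)}\,[1+o(1)]\quad(t\uparrow t^*),\qquad c_*=\frac{32}\pi+O(\Delta). \tag{8}$$

(b) Take rings of even Fibonacci length $L=F_k$, with $\alpha$ replaced by $F_{k-1}/F_k$ and $\phi=0$. Fill every second plane wave, which gives a half-filled eigenstate at $\Delta_i=0$. For all sufficiently large $\Delta_f$, the free energy has a singularity of the form (8) at $t^*=\frac\pi{2\Delta_f}[1+O(1/\Delta_f)]$.

*Proof.* (a) Let $M$ be the restriction of $e^{-ith}$ to the even sites. The amplitude is the determinant of the corresponding finite matrix. Opening the chain is a finite-rank change of $h$, so Lemma 2 applies with $t_1=0$. It gives $f=-\Lambda(M)$ as long as $M$ stays invertible.

Let $\xi$ be the two-site shift, and let $S$ be multiplication by $e^{i(\beta j+\phi)}$. The exponential series gives, in the norm of Lemma 3,
$$M=\cos\!\big(t\sqrt{2+\xi+\xi^{-1}}\big)+O(\Delta).$$
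This matrix has both symmetries of family 3. It is symmetric because $h$ is real. Complex conjugation combined with $\phi\to\phi+\pi$ is undone by the sublattice sign $(-1)^j$, which equals 1 on even sites.

Near $t=\pi/4$ the cosine equals $uD_{b^0(t)}$, with $u>0$ on the unit circle and $b^0=\pi^2/(4t^2)-4$. Apply Lemma 3 to $u^{-1/2}Mu^{-1/2}$. Since $\dot b^0(\pi/4)=-32/\pi$, the equation $b-\lambda(b,t)=b^0(t)$ defines a decreasing $C^1$ function $t(b)$ for small $b\ge0$. Put $t^*=t(0)$.

For $b>0$ the matrix $M$ is invertible, and $\Lambda(M)$ is a $C^1$ function plus
$$\Lambda(D_b)=\mathrm{arcosh}(1+b/2)\sim\sqrt b.$$
At earlier times the cosine is bounded below, so $M$ is invertible there too. This proves (8).

(b) In the basis $(-1)^me^{i\beta mj}/\sqrt L$, the operator $h$ is $\Delta_f/2$ times the AA Hamiltonian of amplitude $4/\Delta_f$ [5]. The initial state becomes the Néel state. It remains to check that rings give the same limit as in (a) for $t<t^*$.

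By the proof of (a), $M^{-1}$ has an absolutely convergent expansion in the monomials $\xi^mS^n$. Evaluating this expansion on the ring operators gives an inverse of the ring matrix up to $o(1)$, because their commutation phase converges to $q$. Each fixed nontrivial monomial is traceless on large rings. The normalized trace of $M^{-1}\dot M$ on the ring therefore converges to $\tau(M^{-1}\dot M)$, locally uniformly in $t$. Integrating from $t=0$ gives the claim. ∎

### B. Localized to delocalized case

To reach explicit amplitudes, we first locate the zeros of
$$g(t,\phi)=\langle0|e^{-ith}|0\rangle=e^{-itv_0}G(t,\phi).$$

**Lemma 4.** For $0<\Delta\le1/2$ and $0<t\le1.3$, the only real zeros of $g$ are two vortices $(t_0,\pm\pi/2)$, with $t_0<5/4$. At both of them $\partial_tg$ has the same negative value and $\partial_\phi g$ is imaginary. Moreover,
$$-\frac{\mathrm{Im}\,g}{\cos\phi}\ge\Delta t\,(2-0.421t^2-\cosh\Delta t)>0. \tag{9}$$

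*Proof.* Expand $g=\sum_k\Delta^kg_k$. By reflection symmetry, $g_k$ is a polynomial in $\cos\phi$ of degree at most $k$. It has the parity of $k$, and $|g_k|\le t^k/k!$. By (3), $g_k$ is real for even $k$ and imaginary for odd $k$. In momentum space,
$$g_1=-i\cos\phi\int_0^tJ_0\Big(2\sqrt{t^2-4s(t-s)\sin^2\pi\alpha}\Big)ds.$$
Since $J_0(2\sqrt y)\ge1-y$ and $1-\frac23\sin^2\pi\alpha<0.421$, the integral is at least $t(1-0.421t^2)$.

Schur's inequality states that an odd polynomial of degree at most $k$, bounded by 1 on $[-1,1]$, is bounded there by $k|x|$ [16]. The odd terms with $k\ge3$ therefore contribute at most $|\cos\phi|\,\Delta t(\cosh\Delta t-1)$. This proves (9). Real zeros thus require $\phi=\pm\pi/2$, where $g$ is real and $\partial_\phi g$ is imaginary and nonzero.

At these phases $g=\int\cos(Et)\,d\mu(E)$, where $\mu$ is the spectral measure of site 0. It is supported in $|E|\le2.5$, with second moment 2 and fourth moment $6+2\Delta^2\sin^2\beta$. Let $\langle\cdot\rangle$ denote the average in the probability measure $E^2d\mu/2$, so that $\langle E^2\rangle\le3.115$. Then
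$$-\partial_tg=2t\Big\langle\frac{\sin Et}{Et}\Big\rangle\ge2t\Big(1-\frac{3.115\,t^2}6\Big)>0.$$

Next, $(1-\cos x)/x^2\ge P(x^2)$, where $P(y)=\frac12-\frac y{24}+\frac{y^2}{720}-\frac{y^3}{40320}$ is convex and decreasing on $[0,10]$. Jensen's inequality at $t=5/4$ gives
$$g\le1-3.125\,P(4.868)<-0.02.$$
So there is exactly one zero $t_0$, and $t_0<5/4$. ∎

Let $\gamma_0=|\partial_tg/\partial_\phi g|$ at these vortices. For a rational filling $\nu\in(0,1)$, consider the periodic state with cell
$$0^{\ell}\,1^{m}\,0^{r-1}\,1\,0^{\ell'},\qquad m+1=\nu d,\quad|\ell-\ell'|\le1, \tag{10}$$
where $d$ is the cell length and exponents denote repetition. Each cell holds a filled block and one detached particle at distance $r$ from it.

**Theorem 2.** Let $0<\Delta\le1/2$ and let $\nu\in(0,1)$ be rational. For every sufficiently large $r$ and all sufficiently large admissible $d$, the state (10) has a kink at $t^*=t_0+o(1)$. The jump of $f'$ is $-[4\gamma_0+o(1)]/d$. Here $o(1)$ refers to $d\to\infty$ followed by $r\to\infty$.

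*Proof.* Let $A_r$ be the amplitude of the infinite configuration in which the sites $j\le-r$ and $j=0$ are occupied. By Lemma 1, $Z_1=u_dA_r+O(e^{-cd})$, where $u_d$ is a reflected and shifted copy of $W$. By (4) and $t_0<\pi/2$, the functions $u_d^{\pm1}$ are uniformly bounded in a complex neighborhood of $\{t_0\}\times\mathbb R$.

In the same neighborhood, $A_r(t,\phi)/W(t,\phi-\beta r)\to G(t,\phi)$ as $r\to\infty$. By Lemma 4, for $t$ near $t_0$ the function $A_r$ has exactly two real zeros,
$$(t_\pm,\phi_\pm)\to(t_0,\pm\pi/2), \tag{11}$$
and both are vortices with $\gamma\to\gamma_0$. Up to this point the argument holds for every $V$.

At $V=0$, Eq. (3) forces $t_+=t_-$. Proposition 1 applies with $p=2$. ∎

Ground states can behave differently, because they occupy only sites with $\cos(\beta j+\phi)$ near $-1$ when the filling is low. The ground state at $\Delta_i=\infty$ fills the sites with $\beta j+\phi$ in an arc of length $2\pi\nu$ centered at $\pi$.

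**Theorem 3.** For this ground state, with $\nu\le1/7$ and $\Delta_f=0.2$, the free energy is real-analytic on $[0,1.3]$.

This interval contains the time $t\approx1.20$ assigned to the first DQPT of the dilute system in Refs. [6,7].

*Proof.* Let $M$ be the restriction of $e^{-ith}$ to the occupied sites. On these sites $\cos(\beta j+\phi)<-0.9$, so (9) gives $\mathrm{Im}\,M_{jj}\ge0.045t$.

Two particles at distance $n$ must satisfy $\mathrm{dist}(n\alpha,\mathbb Z)\le1/7$. This excludes $n=1,2,3,4,6,7,10$. Each particle thus has at most one neighbor at distance 5, and all others are at distance at least 8.

The hopping expansion gives
$$|M_{jk}|\le I_{|j-k|}(2t),\qquad I_n(2t)\le\frac{t^n}{n!}\,e^{t^2/(n+1)}.$$
For $t\le1.3$ the off-diagonal row sums are therefore at most $I_5(2t)+2\sum_{n\ge8}I_n(2t)\le0.033t$.

Since $M$ is symmetric, $(M-M^\dagger)/2i\ge0.012t$, so $M$ is invertible. Extend $M$ by the identity on empty sites and apply Lemma 2 with $t_1=0$. ∎

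### C. Localized to localized case

The next result concerns quenches that stay inside the localized phase. It makes the two-level mechanism of Ref. [8] rigorous for the block states built from alternating runs $1^{2\ell}$ and $0^{2\ell}$.

**Theorem 4.** For every sufficiently large $\Delta_f$ and all sufficiently large $\ell$, the block state has a kink. Its time tends to $\pi/2$ as $\ell\to\infty$ and then $\Delta_f\to\infty$.

*Proof.* Use alternating cells $1^\ell0^\ell$ and $0^\ell1^\ell$, for which $Z_1=W+O(e^{-c\ell})$. The detuning of the bond $(j,j+1)$ is
$$v_{j+1}-v_j=-2\Delta\sin(\beta/2)\sin(\phi+\beta/2+\beta j).$$
Let $\delta=v_1-v_0$, and let $\Delta\to\infty$ with $0\le t\le2$. If $|\delta|\to\infty$ along real phases, every nonempty history has $|\varepsilon_1|\to\infty$. The Riemann-Lebesgue lemma and Lemma 1 then give $W\to1$.

Suppose instead that $\delta$ stays in a bounded complex set, so that $\phi$ approaches $-\beta/2$ or $\pi-\beta/2$. All detunings then have bounded imaginary parts, and all except $\delta$ diverge. Only histories confined to the wall bond survive, so
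$$W\to e^{-i\delta t/2}\Big(\cos\Omega t+\frac{i\delta}{2\Omega}\sin\Omega t\Big),\qquad\Omega=\sqrt{1+\delta^2/4}.$$
The $\delta$-derivatives converge by Cauchy's formula. The $t$-derivatives converge as well, because differentiating (2) fixes only the time of the last hop, which always uses the wall bond.

The only real zero of the limit is a vortex at $(t,\delta)=(\pi/2,0)$. For large $\Delta$, $W$ therefore has exactly two real zeros with $t\le2$. Both are vortices, and they are simultaneous by (3). Proposition 1 applies with $p=2$. ∎

### D. Entanglement production

Let $\bar{\mathcal S}(t)$ be the von Neumann entropy across a cut, averaged over the position of the cut.

**Theorem 5.** Fix $0<\Delta\le1/2$, $\nu=1/2$ and a time $T$. Some block state has an analytic free energy on $[0,3/2]$ and $\liminf_L\bar{\mathcal S}(t)>0$ for all but finitely many $t\in(0,T]$. The states of Theorem 2 have a DQPT before $t=5/4$, yet obey $\sup_{t\le T}\bar{\mathcal S}(t)\le C_T/d$.

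For large $d$, the state with the earlier DQPT thus produces less entanglement by an arbitrarily large factor, at the same filling and under the same Hamiltonian.

*Proof.* For a block state with large fixed $\ell$, Eq. (4) bounds $|Z_1|$ below on $[0,3/2]$. The matrix (7) is then invertible by a Neumann series, and Lemma 2 gives analyticity.

Let $\Gamma(t)=e^{-ith}\Gamma(0)e^{ith}$ be the one-particle density matrix. The entropy $\mathcal S_x$ at a cut $x$ is the sum of the binary entropies of the eigenvalues $\zeta$ of $\Gamma$ restricted to one side. The off-diagonal block of $\Gamma$ has singular values $\sqrt{\zeta(1-\zeta)}$. The binary entropy lies between $4\ln2\,\zeta(1-\zeta)$ and $2\ln2\sqrt{\zeta(1-\zeta)}$, so
$$4\ln2\,|\Gamma_{x,x+1}|^2\le\mathcal S_x\le2\ln2\sum_{j\le x<k}|\Gamma_{jk}|.$$

For the block state, the spatial mean of the lower bound is real-analytic in $t$ and proportional to $t^2$ at small $t$. It therefore has finitely many zeros in $(0,T]$.

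For the upper bound, use $\dot\Gamma=-ie^{-ith}[h,\Gamma(0)]e^{ith}$. The commutator is supported on the walls, and $|(e^{-ith})_{jk}|\le I_{|j-k|}(2t)$. Hence $\sum_x\mathcal S_x$ is at most $C_T$ times the number of walls. The state (10) has four walls per $d$ sites. ∎

## IV. Effects of interaction

Interaction breaks the symmetry (3), which protected the simultaneous pair of vortices in Theorem 2. We show that the two vortices then occur at different times. Each falls under the case $p=1$ of Proposition 1, which needs no symmetry.

For real $\psi$ and $0\le t<\pi/2$ define
$$R(t,\psi)=e^{it(V+\Delta\cos\psi)}\frac{W(t,\psi-\beta)}{W(t,\psi)},\qquad\chi(V)=\mathrm{Im}[R(t_0,0)-R(t_0,\pi)].$$
By (4), $\chi$ is real-analytic on the whole real $V$ axis.

As $V\to\infty$, the first hop of the wall has a divergent energy change, so $W\to1$ by the Riemann-Lebesgue lemma. Hence
$$\chi(V)=2\cos(Vt_0)\sin(\Delta t_0)+o(1).$$
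Thus $\chi$ is not identically zero, and its zeros have no finite accumulation point.

**Theorem 6.** Let $0<\Delta\le1/2$ and let $\nu\in(0,1)$ be rational. Let $V$ be any real number outside the discrete set where $V\chi(V)=0$. For infinitely many $r$ and all sufficiently large admissible $d$, the state (10) has two distinct kinks at times $t_0+o(1)$. At each of them $f'$ jumps by $-[2\gamma_0+o(1)]/d$. For the same state, both kinks persist on an open neighborhood of $(\Delta,V)$.

The proof rests on the leading correction to the factorization of $A_r$.

**Lemma 5.** Put $n=r-1$ and $\epsilon_r=t^{2n+1}/[(2n+1)(n!)^2]$. For fixed $V$, uniformly in real $\phi$ and in $t$ near $t_0$,
$$\frac{A_r(t,\phi)}{W(t,\phi-\beta r)}=G(t,\phi)-i(-1)^nV\epsilon_r\,e^{itv_0}R(t,\phi-\beta r)+o(\epsilon_r). \tag{12}$$

*Proof.* The product $WG$ is a sum over independent histories of the wall and of the detached particle. Let $X_s$ be the position of the leading wall particle and $Y_s$ that of the detached one. Given these two walks, the sum over the other wall particles is bounded, by Lemma 1.

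We compare $A_r$ with $WG$ according to the minimum of $Y_s-X_s$.

- If the minimum is at least 2, the contributions agree.
- If it equals 1, the contribution to $A_r$ carries an extra factor $e^{-iV\theta}$, where $\theta$ is the time spent on adjacent sites.
- If it is at most 0, the history is absent from $A_r$.

Give a pair of closed walks with $m$ hops in total the weight $t^m/m!$, and set $\rho=t^{2n}/(n!)^2$. Exchange the increments of the two walks after their separation first equals $k$. This shows that the pairs reaching separation $k$ have total weight $I_{r-k}(2t)^2$, order by order in $t$. The third class thus contributes $O(\rho/r^2)=o(\epsilon_r)$.

In the second class, the pairs with $2n+2j$ hops have weight at most $\rho(2t^2/r)^j/j!$. At most $2j+1$ of their holding intervals are spent in contact, so the mean of $\theta$ is $O((2j+1)/r)$. The terms with $j\ge1$ therefore also contribute $O(\rho/r^2)$.

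It remains to treat $j=0$. The first $n$ hops close the gap and the last $n$ reopen it. There are $\binom nk^2$ sequences in which $X$ makes $k$ outward hops, and the total weight is $\rho$. Normalize this weight to a probability measure. Then $k/n\to1/2$ in probability. The contact time $\theta=s_{n+1}-s_n$ has mean $t/(2n+1)$ and second moment $O(n^{-2})$, so $e^{-iV\theta}-1$ may be replaced by $-iV\theta$.

Given $k$ and $s_{n+1}$, the outward hop times of each walker are independent and uniform on $[0,s_{n+1}]$. Given $k$ and $s_n$, the same holds for the return hops on $[s_n,t]$. This has two consequences.

First, $\int_0^tv_{X_s}ds$ and $\int_0^tv_{Y_s}ds$ tend to zero in probability. Indeed, the holding times on each leg are exchangeable, and $v_j$ is bounded with bounded partial sums. The integral over each leg thus has mean and variance $O(1/n)$. Subtracting the initial energy leaves the phase $e^{it(v_{-r}+v_0)}$.

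Second, $X$ stays outside any fixed neighborhood of the wall, except during times $o(1)$ at the beginning and at the end. Each fixed history of the other wall particles is therefore asymptotically unconstrained. By Lemma 1 their sum equals $e^{itV}W(t,\phi-\beta r-\beta)+o(1)$ in probability. The factor $e^{itV}$ accounts for the bond broken when $X$ leaves.

These factors are bounded and $n\theta$ is bounded in $L^2$, so the limits may be taken inside the expectation. Including $i^{2n}=(-1)^n$ and dividing by $W(t,\phi-\beta r)$ gives (12). ∎

*Proof of Theorem 6.* The two vortices (11) exist for every $V$. Since the zeros of $G$ are nondegenerate, Eq. (12) shows that they are displaced from $(t_0,\pm\pi/2)$ by $O(\epsilon_r)$.

At these points $v_0=0$, $\partial_tG=\partial_tg$ is real, and $\partial_\phi G$ is imaginary. The real part of (12) at the zeros gives
$$\partial_tg\,(t_\pm-t_0)=(-1)^rV\epsilon_r\,\mathrm{Im}\,R(t_0,\pm\pi/2-\beta r)+o(\epsilon_r).$$
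Because $\alpha$ is irrational, we can let $r\to\infty$ along a sequence with $\beta r\to\pi/2$ modulo $2\pi$. Along it,
$$t_+-t_-=\frac{(-1)^rV\,t_0^{2r-1}}{(2r-1)[(r-1)!]^2\,\partial_tg}\,[\chi(V)+o(1)]\ne0. \tag{13}$$

Fix a large $r$ in this sequence. At each of the times $t_\pm$, the function $A_r$ has exactly one real zero. Proposition 1 with $p=1$ gives the two kinks for all large $d$.

Finally, the matrix (7) depends continuously on $(\Delta,V)$ in the norm of Lemma 3. For family 1 the hypothesis of that lemma is only a smallness condition, so it holds on a neighborhood of $(\Delta,V)$. ∎

## V. Summary and discussion

We have proved that the AA chain has many-body DQPTs in the thermodynamic limit. They occur at every rational filling, and they survive interactions of arbitrary strength outside a discrete set. For the states (10), interaction divides one kink into two kinks of half the size, with a separation given by Eq. (13) as $d\to\infty$.

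The results also correct the picture drawn from finite chains in Ref. [7]. Crossing the localization transition is not necessary for a DQPT (Theorem 4). It does not make the first peak of a dilute ground state singular (Theorem 3). The entanglement produced up to a fixed time does not order the critical times (Theorem 5). In all our examples the kinks are instead fixed by vortices of a local amplitude in the plane of time and potential phase.

Several questions remain open. The singularities proved here are for excited eigenstates of the pre-quench Hamiltonian at $\Delta_i=\infty$ or $0$. We have not settled the half-filled ground state, or finite nonzero $\Delta_i$. The thresholds on the cell length, and on the amplitudes in Theorems 1 and 4, are finite but have not been evaluated. Theorem 1 describes only the approach to $t^*$ from below, and Theorem 3 does not exclude singularities at later times.
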